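# Two slow kinks in the φ⁶ model: a short proof by conservation of energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moutinho described the long-time dynamics of all solutions of the φ⁶ model that join the vacua −1 and 1 with energy excess ε ≪ 1. We give a short, self-contained proof of his theorems at full strength. The sharp bound on the remainder follows from one application of Gronwall's inequality to the difference between the conserved energy and the mechanical energy of the two kinks. It requires no knowledge of their trajectories. The proof also reduces the loss in the trajectory estimates from ln¹¹(1/ε) to ln²(1/ε).

## 1. Introduction

### 1.1 The theorem

We consider
$$
\phi_{tt}-\phi_{xx}+U'(\phi)=0,\qquad U(\phi)=\phi^2(1-\phi^2)^2,\qquad (t,x)\in\mathbb R^2,
$$
with potential and total energies
$$
V(\phi)=\int \Big(\tfrac12\phi_x^2+U(\phi)\Big)dx,\qquad E=\tfrac12\|\phi_t\|^2+V(\phi).
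$$
Here $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. We write $\langle\cdot,\cdot\rangle$ for its inner product and for the $H^{-1}$–$H^1$ pairing.

The kink $H(x)=(1+e^{-2\sqrt2x})^{-1/2}$ has energy $M:=V(H)=1/(2\sqrt2)$. For $X=(x_1,x_2)$ put
$$
K_1(x)=-H(x_1-x),\quad K_2(x)=H(x-x_2),\quad K=K_X=K_1+K_2,
$$
$$
z=x_2-x_1,\qquad q=e^{-\sqrt2z}.
$$

Let $S=K_{(0,0)}+H^1(\mathbb R)$. The only fact about the equation that we take for granted is standard well-posedness, as in [1]: data in $S\times L^2$ give a unique global solution with $\phi-\phi(0)\in C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$, and $E$ is conserved. By the equation, $\phi_{tt}\in C(\mathbb R;H^{-1})$.

The kink centres will be compared with solutions of
$$
\ddot d_j=(-1)^j\,8\sqrt2\,e^{-\sqrt2d},\qquad d=d_2-d_1,\qquad j=1,2. \tag{1}
$$
These are the functions
$$
d_j(t)=a+bt+\frac{(-1)^j}{2\sqrt2}\ln\Big(\frac8{v^2}\cosh^2(\sqrt2vt+c)\Big),\qquad v>0. \tag{2}
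$$
All initial data occur: take $v^2=\frac14\dot d(0)^2+8e^{-\sqrt2d(0)}$ and $\tanh c=\dot d(0)/(2v)$.

**Theorem 1.** *There are $C,\epsilon_0>0$ with the following property. Let $\phi$ be a solution with data in $S\times L^2$ and $E=2M+\epsilon$, where $\epsilon<\epsilon_0$. Then $\epsilon>0$, and there is $X=(x_1,x_2)\in C^2(\mathbb R;\mathbb R^2)$ such that $g(t)=\phi(t)-K_{X(t)}$ satisfies*
$$
\langle g,K_j'\rangle=0,\qquad \langle g_t,K_j'\rangle=\dot x_j\langle g,K_j''\rangle\qquad(j=1,2). \tag{3}
$$
*Write $N=\|g\|_{H^1}+\|g_t\|$ and $\ell=\ln(1/\epsilon)$. The following hold for all $t\in\mathbb R$.*

**(a)** $\;q+|\dot X|^2+|\ddot X|+N^2\le C\epsilon.$

**(b)** $\;N(t)^2\le C\big(N(0)^2+\epsilon^2\big)\exp\big(C\sqrt\epsilon\,|t|/\ell\big).$

**(c)** *Let $d_j$ be given by (2), with $d_j(0)=x_j(0)$ and $\dot d_j(0)=\dot x_j(0)$. Then*
$$
|z-d|\le C\min(\sqrt\epsilon\,|t|,\epsilon t^2),\qquad |\dot z-\dot d|\le C\epsilon|t|,
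$$
$$
|\ddot x_j-\ddot d_j|\le C\sqrt\epsilon\,(N+\epsilon)+C\epsilon|z-d|,
$$
*and*
$$
\epsilon|x_j-d_j|+\sqrt\epsilon\,|\dot x_j-\dot d_j|\le C\ell^2\big(N(0)^2+\epsilon^2\big)\exp\big(C\sqrt\epsilon\,|t|/\ell\big). \tag{4}
$$

**(d)** *Every closed time interval of length $C/\sqrt\epsilon$ contains a time at which $N\ge\epsilon/C$.*

### 1.2 Previous results

Apart from two improvements, this theorem is due to Moutinho [1].

- Parts (a) and (b) are his main result, Theorem 1.7.
- Part (c) gives his Theorem 1.11 and Corollary 1.13, where $\ell^{11}$ appears in place of our $\ell^2$. In his notation, $v_j=-\dot x_j(0)$ and $(g_0,g_1)=(g(0),g_t(0))$.
- Part (d) gives his optimality result, Theorem B.1, where the time is $O(\ell/\sqrt\epsilon)$ in place of our $O(1/\sqrt\epsilon)$.

I know of no proof other than that of [1], which adapts methods of Jendrej, Kowalczyk and Lawrie [3]. Later work treats other classes of solutions: collisions of pure kink pairs [2], again with a modified energy, and kink–antikink clusters of threshold energy [4].

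The proof in [1] obtains (a) from a sequential contradiction argument, spectral theory and a bootstrap. It then differentiates a five-term modified energy, which gives (b) with $\epsilon^2\ell^2$ in place of $\epsilon^2$. Next it proves the trajectory estimates, using momenta with an $\epsilon$-dependent cutoff profile and bootstraps in several regimes of $(v,c,N(0))$. Finally it inserts the trajectories into a second energy estimate to remove the logarithm.

### 1.3 What is new

1. **A one-pass proof of (b).** We choose momenta $p_j$ that satisfy, up to small errors, the Euler–Lagrange equations of the exact reduced Lagrangian $\mathcal L=\frac12\|K_t\|^2-V(K)$. A fixed cutoff profile suffices. The remainder is then controlled by $E-h$, where $h=p\cdot\dot X-\mathcal L$, and differentiating $h$ takes one line. The logarithm never appears, because repulsion bounds $\int q\,dt$ by the change of momentum. Both modified-energy computations and the dependence of (b) on (c) disappear.

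2. **One inequality for the static theory.** An elementary Hardy inequality gives both the $O(\sqrt\epsilon)$ closeness to two kinks and the coercivity. No spectral theory, compactness or bootstrap in time is needed.

3. **No cases in (c).** The linearized flow of (1) grows at most linearly, uniformly in $c$ and in $0<v\lesssim\sqrt\epsilon$. Variation of constants then gives (4) for all times at once.

Several ingredients are borrowed. Completing the square in $V$ is due to Bogomolny [5]. Correcting a modulation parameter by a localized momentum comes from [3, 4] and goes back to Raphaël and Szeftel [6]; our $p_j$ modify those of [1, 3]. The computation of the force and the localization in Lemma 5 follow [3]. Comparing a conserved energy with an effective one is a familiar principle in soliton dynamics; see for example [7]. Section 5 uses Alekseev's formula [8] and the explicit solutions of the linearization of (1) found in [1].

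Implicit constants in $O(\cdot)$, $\lesssim$ and $\simeq$ are absolute, and $\epsilon$ is always sufficiently small.

## 2. Static estimates

### 2.1 Closeness to two kinks

Let $W(s)=\sqrt2s(1-s^2)$. Then $U=\frac12W^2$, $H'=W(H)$, $H''=U'(H)$ and $\|H'\|^2=\int_0^1W=M$. Moreover
$$
0<H\le\min(1,e^{\sqrt2x}),\qquad |H^{(n)}|\lesssim H'\simeq\min(e^{\sqrt2x},e^{-2\sqrt2x})\lesssim H\quad(1\le n\le4). \tag{5}
$$
Put $Du=u'-W'(H)u=H'\,(u/H')'$. Expanding the squares and integrating by parts gives, for $\psi\in H+H^1$ and $u\in H^1$,
$$
V(\psi)=M+\tfrac12\|\psi'-W(\psi)\|^2,\qquad \int \big(u'^2+U''(H)u^2\big)=\|Du\|^2. \tag{6}
$$

**Lemma 2.** *Let $u\in H^1(\mathbb R)$ with $u(0)=0$, and let $J=(-r,r)$ with $0<r\le\infty$. Then, uniformly in $r$,*
$$
\|u\|_{L^\infty(J)}+\|u\|_{H^1(J)}\lesssim\|Du\|_{L^2(J)}.
$$

*Proof.* We have
$$
u(x)=\int_0^x\frac{H'(x)}{H'(y)}\,Du(y)\,dy.
$$
By (5), the kernel is $O(e^{-|x-y|})$ for $y$ between $0$ and $x$. Young's convolution inequality bounds $u$ in $L^2(J)$ and $L^\infty(J)$. Finally, $u'=Du+W'(H)u$. ∎

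**Lemma 3.** *Every $\phi\in S$ has $V(\phi)>2M$. If $V(\phi)\le2M+\epsilon$, there is $A=(a_1,a_2)$ with $\phi(a_j)=(-1)^j/\sqrt2$ and*
$$
e^{-\sqrt2(a_2-a_1)}+\|\phi-K_A\|_{H^1}^2\lesssim\epsilon.
$$

*Proof.* Choose a zero $y$ of $\phi$. The functions $\psi=\phi\mathbf 1_{(y,\infty)}$ and $\tilde\psi(x)=-(\phi-\psi)(-x)$ lie in $H+H^1$, and $V(\phi)=V(\psi)+V(\tilde\psi)$. Neither solves $\psi'=W(\psi)$, since each vanishes somewhere but not everywhere. By (6), each has energy greater than $M$. This proves the first claim.

If $V(\phi)\le2M+\epsilon$, each therefore has energy less than $M+\epsilon$. Choose $a_2$ with $\psi(a_2)=H(0)=1/\sqrt2$, and set $u=\psi(\cdot+a_2)-H$. By (6),
$$
Du=f+\big[W(H+u)-W(H)-W'(H)u\big],\qquad \|f\|^2\le2\epsilon.
$$
Let $\nu(r)$ be the left side in Lemma 2. That lemma gives $\nu(r)\lesssim\sqrt\epsilon+\nu(r)^2+\nu(r)^3$. Since $\nu$ is continuous and $\nu(0+)=0$, it follows that $\nu(r)\lesssim\sqrt\epsilon$ for all $r$. Thus
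$$
\|\psi-H(\cdot-a_2)\|_{H^1\cap L^\infty}\lesssim\sqrt\epsilon.
$$
Evaluation at $y$ gives $H(y-a_2)\lesssim\sqrt\epsilon$, hence $e^{-\sqrt2(a_2-y)}\lesssim\sqrt\epsilon$.

The same argument for $\tilde\psi$ gives $a_1$ with $\|\phi-\psi+H(a_1-\cdot)\|_{H^1}\lesssim\sqrt\epsilon$ and $e^{-\sqrt2(y-a_1)}\lesssim\sqrt\epsilon$. Add the two norm bounds and multiply the two exponential bounds. ∎

### 2.2 Interaction and coercivity

Assume $z\ge1$. The gradient of $V$ at $K$ is
$$
I=U'(K)-K''=U'(K_1+K_2)-U'(K_1)-U'(K_2).
$$
We will often use $\|K_j'\|^2=M$ and $\langle K_j',K_j''\rangle=0$.

**Lemma 4.** *For $0\le m,n\le2$ and $j=1,2$,*
$$
\int|K_1^{(m)}K_2^{(n)}|\lesssim zq,\qquad \|I\|+\big\|\big(U''(K)-U''(K_j)\big)K_j'\big\|\lesssim q,
$$
$$
\langle I,K_j'\rangle=4(-1)^jq+O(zq^2).
$$

*Proof.* By (5),
$$
|K_1K_2|\le q\,e^{-\sqrt2\operatorname{dist}(x,[x_1,x_2])},\qquad |K_1K_2K_j|\le q\,e^{-\sqrt2|x-x_j|}.
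$$
The first inequality gives the first claim. Since $U'$ is an odd polynomial and $|K_j'|\lesssim|K_j|$, both functions in the second claim are $O\big(|K_1K_2|(|K_1|+|K_2|)\big)$. So that claim follows from the second inequality.

By reflection it suffices to prove the last claim for $j=2$. We have $I=(U''(K_2)-2)K_1+O(K_1^2K_2)$, and the error contributes $O(\int K_1^2K_2^2)=O(zq^2)$. Since $0\le s-s/\sqrt{1+s^2}\le s^2$ for $s\ge0$,
$$
K_1(x_2+y)=-qe^{-\sqrt2y}+O(q^2e^{-2\sqrt2y}).
$$
This error contributes $O(q^2)$, because $|U''(H(y))-2|\lesssim e^{2\sqrt2y}$ and $\int H'=1$. As $U''(H)H'=H'''$, the main term is
$$
-q\int(H'''-2H')e^{-\sqrt2y}\,dy=-q\Big[(H''+\sqrt2H')e^{-\sqrt2y}\Big]_{-\infty}^{\infty}=4q.\qquad∎
$$

Fix smooth functions $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=1$ on $(-\infty,\frac13]$ and $\zeta_2=1$ on $[\frac23,\infty)$. Set $\chi_j=\zeta_j((x-x_1)/z)$. Then $\chi_j-\delta_{j1}$ vanishes for $x\le x_1+z/3$, and $\chi_j-\delta_{j2}$ vanishes for $x\ge x_2-z/3$. By (5),
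$$
\|\chi_j'\|_{L^\infty}+\|(\chi_j-\delta_{jk})K_k^{(n)}\|_{L^2\cap L^\infty}\lesssim1/z\qquad(n=0,1,2). \tag{7}
$$

**Lemma 5.** *If $z$ is large and $g\in H^1$ is $L^2$-orthogonal to $K_1'$ and $K_2'$, then*
$$
Q(g):=\int \big(g'^2+U''(K)g^2\big)\simeq\|g\|_{H^1}^2.
$$

*Proof.* Only the lower bound needs proof. For $u\in H^1$ let $\lambda=u(0)/H'(0)$. Since $DH'=0$, Lemma 2 gives $\|u-\lambda H'\|_{H^1}\lesssim\|Du\|$. Pairing $u-\lambda H'$ with $H'$ gives $|\lambda|\lesssim\|Du\|+|\langle u,H'\rangle|$. Hence, by (6),
$$
\|u\|_{H^1}^2\lesssim\int\big(u'^2+U''(H)u^2\big)+\langle u,H'\rangle^2.
$$
By translation and reflection the same holds with $K_j$ in place of $H$. Apply it to $u=\chi_jg$ and sum over $j$. We have $\sum_j((\chi_jg)')^2=g'^2+g^2\sum_j\chi_j'^2$, and (7) gives
$$
\sum_j\chi_j^2U''(K_j)=U''(K)+O(1/z),\qquad \langle\chi_jg,K_j'\rangle=O(\|g\|/z).
$$
Thus $\|g\|_{H^1}^2\lesssim Q(g)+O(\|g\|^2/z)$, and the last term can be absorbed. ∎

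## 3. The centres: proof of (a)

By Lemma 3 and conservation of energy, $\epsilon>0$ and $\|\phi_t\|^2\le2\epsilon$. For each $t$, let $A(t)$ be a point given by that lemma for $\phi(t)$.

**Construction of $X$.** The functions $\Psi_j(t,X)=\langle\phi(t)-K,K_j'\rangle$ are $C^2$, because $\phi-\phi(0)\in C^2(\mathbb R;H^{-1})$. Note that $\|K_X-K_A\|_{H^1}\lesssim|X-A|$ and $zq\lesssim\sqrt q$. So for $|X-A(t)|\le1$, Lemmas 3 and 4 give
$$
B_{jk}:=\partial_{x_k}\Psi_j=\langle K_k',K_j'\rangle-\delta_{jk}\langle\phi-K,K_j''\rangle=M\delta_{jk}+O\big(\sqrt\epsilon+|X-A(t)|\big).
$$
Hence $X\mapsto X-\Psi(t,X)/M$ is $\frac12$-Lipschitz on a closed ball of small absolute radius about $A(t)$. It moves the centre by $O(\sqrt\epsilon)$. By the contraction principle, $\Psi(t,\cdot)$ has exactly one zero $X(t)$ in this ball, and $|X(t)-A(t)|\lesssim\sqrt\epsilon$.

To see that $X\in C^2$, fix $t$. For $s$ near $t$ we have $\|\phi(s)-K_{A(t)}\|_{L^\infty}\lesssim\sqrt\epsilon$. So $K_{A(t)}$ equals $(-1)^j/\sqrt2+O(\sqrt\epsilon)$ at both $a_j(s)$ and $a_j(t)$. This function is increasing, with slope $\gtrsim1$ within distance $1$ of $a_j(t)$. Therefore $|A(s)-A(t)|\lesssim\sqrt\epsilon$. By uniqueness, $X$ coincides near $t$ with the $C^2$ branch of zeros given by the implicit function theorem.

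**Estimates.** Differentiating $\langle g,K_j'\rangle=0$ gives the second identity in (3). It can also be written $(B\dot X)_j=-\langle\phi_t,K_j'\rangle$, so $|\dot X|\lesssim\sqrt\epsilon$. From now on $K=K_{X(t)}$, and
$$
K_t=-\sum_k\dot x_kK_k',\qquad K_{tt}=\sum_k\big(\dot x_k^2K_k''-\ddot x_kK_k'\big).
$$
Since $g_t=\phi_t-K_t$, we get $N\lesssim\sqrt\epsilon$. Put $\rho=N+\epsilon$. We have shown the following bounds, which we use freely below:
$$
q+|\dot X|^2\lesssim\epsilon\le\rho\lesssim\sqrt\epsilon,\qquad z\gtrsim\ell,\qquad zq\lesssim\sqrt\epsilon.
$$

The wave equation reads
$$
\phi_{tt}=g_{xx}-U''(K)g-R-I,\qquad R:=U'(K+g)-U'(K)-U''(K)g=O(g^2). \tag{8}
$$
Since $K_j'''=U''(K_j)K_j'$, Lemma 4 gives
$$
\langle\phi_{tt},K_j'\rangle=-\langle I+R,K_j'\rangle+O(qN). \tag{9}
$$
Differentiating $\langle g,K_j'\rangle=0$ twice, we find
$$
(B\ddot X)_j=-\langle\phi_{tt},K_j'\rangle+\sum_k\dot x_k^2\langle K_k'',K_j'\rangle+2\dot x_j\langle g_t,K_j''\rangle-\dot x_j^2\langle g,K_j'''\rangle.
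$$
By (9) and Lemma 4, the right side is $4(-1)^jq+O(\sqrt\epsilon\rho)$. As $B=M\,\mathrm{Id}+O(\sqrt\epsilon)$,
$$
\ddot x_j=(-1)^j8\sqrt2\,q+O(\sqrt\epsilon\,\rho). \tag{10}
$$
In particular $|\ddot X|\lesssim\epsilon$. This proves (a).

## 4. The remainder: proof of (b)

Define the reduced Lagrangian
$$
\mathcal L(X,\dot X)=\tfrac12\|\dot x_1K_1'+\dot x_2K_2'\|^2-V(K)=\tfrac12\|K_t\|^2-V(K).
$$
Direct differentiation and Lemma 4 give
$$
\begin{aligned}
\partial_{\dot x_j}\mathcal L&=-\langle K_t,K_j'\rangle=M\dot x_j+O(\sqrt\epsilon\,zq),\\
\partial_{x_j}\mathcal L&=\langle I,K_j'\rangle-\langle K_t,\partial_tK_j'\rangle=4(-1)^jq+O(\epsilon zq).
\end{aligned} \tag{11}
$$
Define the momentum of the $j$-th kink by
$$
p_j=-\langle\phi_t,K_j'\rangle-\langle\partial_tK_j,g_x\rangle-\langle\chi_jg_t,g_x\rangle.
$$
Only the term quadratic in $g$ is cut off. This is why the cutoff needs no tuning.

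**Lemma 6.** *The functions $p_j$ are $C^1$, and*
$$
p_j=\partial_{\dot x_j}\mathcal L+O(\sqrt\epsilon\,N),\qquad \dot p_j=\partial_{x_j}\mathcal L+O(q\rho+\rho^2/\ell).
$$

*Proof.* By (3),
$$
p_j-\partial_{\dot x_j}\mathcal L=-2\dot x_j\langle g,K_j''\rangle-\langle\chi_jg_t,g_x\rangle=O(\sqrt\epsilon\,N).
$$

Next we differentiate the first two terms of $p_j$. Using $\phi_t-g_t=K_t$, (9) and (11),
$$
\begin{aligned}
\frac d{dt}\Big[\langle\phi_t,K_j'\rangle+\langle\partial_tK_j,g_x\rangle\Big]
&=\langle\phi_{tt},K_j'\rangle+\langle\phi_t-g_t,\partial_tK_j'\rangle+\langle\partial_t^2K_j,g_x\rangle\\
&=-\partial_{x_j}\mathcal L-\langle R,K_j'\rangle+\langle\partial_t^2K_j,g_x\rangle+O(qN).
\end{aligned} \tag{12}
$$

For the third term, put $f=g_{tt}-g_{xx}$. By (8), $f=U'(K)-U'(K+g)-I-K_{tt}$, which lies in $C(\mathbb R;L^2)$. We use the momentum identity
$$
\frac d{dt}\langle\chi_jg_t,g_x\rangle=\int\Big((\partial_t\chi_j)g_tg_x-\tfrac12\chi_j'(g_t^2+g_x^2)+\chi_jfg_x\Big).
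$$
To justify it, mollify $g$ and $f$ in $x$, integrate by parts, and pass to the limit in the time-integrated identity. The right side is continuous in $t$, so $p_j\in C^1$.

Let $F=U(K+g)-U(K)-U'(K)g=O(g^2)$. The chain rule gives
$$
fg_x=-\partial_xF+RK'-(I+K_{tt})g_x.
$$
Integrate the term $\partial_xF$ by parts, and use $|\partial_t\chi_j|+|\chi_j'|\lesssim1/\ell$ and $\|I\|\lesssim q$. This gives
$$
\begin{aligned}
\frac d{dt}\langle\chi_jg_t,g_x\rangle
&=\langle R,\chi_jK'\rangle-\langle\chi_jK_{tt},g_x\rangle+O(qN+N^2/\ell)\\
&=\langle R,K_j'\rangle-\langle\partial_t^2K_j,g_x\rangle+O(q\rho+\rho^2/\ell).
\end{aligned} \tag{13}
$$
In the second line we used $\|\chi_jK'-K_j'\|_{L^\infty}\lesssim1/\ell$ and $\|\chi_jK_{tt}-\partial_t^2K_j\|\lesssim\epsilon/\ell$, which follow from (7) and (a). When (12) and (13) are added, the terms containing $R$ and $\partial_t^2K_j$ cancel. ∎

**The total interaction.** By Lemma 6 and (11), $|p_2|\lesssim\sqrt\epsilon$ and $\dot p_2=4q+O(\epsilon/\ell)$. Integrating over any bounded time interval $J$ gives
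$$
\int_Jq\,dt\lesssim\sqrt\epsilon+\epsilon|J|/\ell. \tag{14}
$$

**The energy of the remainder.** Let
$$
h=p_1\dot x_1+p_2\dot x_2-\mathcal L(X,\dot X).
$$
Since $\sum_j\dot x_j\partial_{\dot x_j}\mathcal L=\|K_t\|^2$, Lemma 6 gives $h=\frac12\|K_t\|^2+V(K)+O(\epsilon N)$. On the other hand, Taylor's formula gives
$$
E=\tfrac12\|K_t\|^2+V(K)+\tfrac12\|g_t\|^2+\tfrac12Q(g)+\langle K_t,g_t\rangle+\langle I,g\rangle+O(N^3). \tag{15}
$$
The last three terms are $O(\epsilon N)$, by (3), Lemma 4 and (a) respectively. Hence
$$
E-h=\tfrac12\|g_t\|^2+\tfrac12Q(g)+O(\epsilon N).
$$
By Lemma 5, for a large absolute constant $C_0$,
$$
Y:=E-h+C_0\epsilon^2\simeq N^2+\epsilon^2\simeq\rho^2.
$$

Since $E$ is constant, the chain rule gives
$$
-\dot Y=\dot h=\sum_j\Big[\big(\dot p_j-\partial_{x_j}\mathcal L\big)\dot x_j+\big(p_j-\partial_{\dot x_j}\mathcal L\big)\ddot x_j\Big].
$$
By Lemma 6, (10) and $\epsilon\le\rho$,
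$$
|\dot Y|\lesssim\sqrt\epsilon\Big(q\rho+\frac{\rho^2}{\ell}\Big)+\sqrt\epsilon\,\rho\,\big(q+\sqrt\epsilon\,\rho\big)\lesssim\Big(\frac q{\sqrt\epsilon}+\frac{\sqrt\epsilon}{\ell}\Big)Y.
$$
By (14), the integral of the last bracket between $0$ and $t$ is $O(1+\sqrt\epsilon|t|/\ell)$. Gronwall's inequality gives $Y(t)\lesssim Y(0)\exp(C\sqrt\epsilon|t|/\ell)$, which is (b). ∎

The main theorem of [1] is now proved. It remains to prove the companion statements (c) and (d).

## 5. The trajectories: proof of (c)

By (a), $v\lesssim\sqrt\epsilon$. So (2) gives $\dot d^2+|\ddot d|+e^{-\sqrt2d}\lesssim\epsilon$. The same bounds hold for $z$, and $z$ and $d$ have the same initial data. Integration gives the first two estimates in (c). The third follows from (1), (10) and $|q-e^{-\sqrt2d}|\lesssim\epsilon|z-d|$.

We prove (4) for $t\ge0$; negative times follow by time reversal. Let $\Phi_t$ be the flow of (1) on positions and velocities $(\xi,w)\in\mathbb R^2\times\mathbb R^2$. Give this space the norm $|(\xi,w)|_\epsilon=\sqrt\epsilon\,|\xi|+|w|$.

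**Lemma 7.** *At any point with $|w|^2+e^{-\sqrt2(\xi_2-\xi_1)}\lesssim\epsilon$, the differential $\Phi_t'$ has operator norm $\lesssim1+\sqrt\epsilon\,t$ for all $t\ge0$.*

*Proof.* Linearize (1) about the solution (2) that starts at this point. Then $\sigma:=\sqrt2v\lesssim\sqrt\epsilon$. The variation of $d_1+d_2$ is affine in $t$, so it obeys the bound. The variation $y$ of $d$ solves
$$
\ddot y=-32e^{-\sqrt2d}y=-2\sigma^2(1-m^2)y,\qquad m(t)=\tanh(\sigma t+c).
$$
Since $\dot m=\sigma(1-m^2)$, both $m$ and $\sigma tm-1$ are solutions. The solutions with initial data $(y,\dot y)=(0,1)$ and $(1,0)$ are therefore
$$
y_1=m(0)\,t\,m+\frac{m-m(0)}\sigma,\qquad y_0=1-\sigma tm+\sigma m(0)y_1.
$$
From $|m|\le1$ and $|\dot m|\le\sigma$ we get
$$
|y_1|\le2t,\qquad |\dot y_1|+|y_0|\lesssim1+\sigma t,\qquad |\dot y_0|\lesssim\sigma(1+\sigma t).
$$
These imply the claim. ∎

Let $Z=(X,p/M)$, where $p=(p_1,p_2)$. This curve solves the first-order form of (1) up to the defect $(\alpha,\beta)$ given by
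$$
\alpha_j=\dot x_j-p_j/M,\qquad \beta_j=\dot p_j/M-(-1)^j8\sqrt2\,q.
$$
We have $zq\lesssim\ell q+\epsilon$, because $zq\lesssim e^{-z}\le\epsilon$ when $z\ge\ell$. So Lemma 6 and (11) give
$$
|(\alpha,\beta)|_\epsilon\lesssim\rho^2+\epsilon zq\lesssim\rho^2+\epsilon\ell q.
$$
Fix $t\ge0$ and put $\tau=\sqrt\epsilon\,t/\ell$. By (b) and (14),
$$
\sup_{[0,t]}|\alpha|+\int_0^t|(\alpha,\beta)|_\epsilon\,ds\lesssim\Lambda:=\epsilon^{-1/2}\,\ell\,\rho(0)^2e^{C\tau}.
$$

A flow carries its own vector field to itself, so the chain rule gives Alekseev's formula
$$
\frac d{ds}\Phi_{t-s}(Z(s))=\Phi_{t-s}'(Z(s))\,\big(\alpha(s),\beta(s)\big).
$$
Integrating over $[0,t]$ and using Lemma 7, we get
$$
|Z(t)-\Phi_t(Z(0))|_\epsilon\lesssim(1+\sqrt\epsilon\,t)\Lambda.
$$

At times $0$ and $t$, the point $Z$ differs from $(X,\dot X)$ by $(0,\alpha)$, whose norm is $O(\Lambda)$. Applying Lemma 7 also along the segment from $Z(0)$ to $(X(0),\dot X(0))$, we obtain
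$$
\big|(X(t),\dot X(t))-\Phi_t(X(0),\dot X(0))\big|_\epsilon\lesssim(1+\sqrt\epsilon\,t)\Lambda\le\ell e^\tau\Lambda.
$$
Multiplying by $\sqrt\epsilon$ gives (4). ∎

## 6. Sharpness: proof of (d)

The energy $V(K)$ depends only on $z$. By Lemma 4 it equals $2M+O(zq)$, and its derivative in $z$ is $-\langle I,K_2'\rangle=O(q)$. Integrating from $z=\infty$ gives $V(K)=2M+O(q)$. Then (15) yields
$$
\epsilon\lesssim|\dot X|^2+q+N.
$$

Let $\Gamma=\langle g_t,K_1''+K_2''\rangle$, so that $|\Gamma|\lesssim N$. By (8), $\langle\phi_{tt},K_j''\rangle=O(N+q)$. By Lemma 4 and (a), $\langle K_{tt},K_j''\rangle=\dot x_j^2\|H''\|^2+O(\epsilon^{3/2})$. Hence
$$
\dot\Gamma=-\|H''\|^2|\dot X|^2+O(N+q+\epsilon^{3/2}).
$$
The last two displays give $c_1\epsilon\le-\dot\Gamma+C_1(N+q)$, with absolute constants $c_1,C_1>0$.

Average this over a closed interval $J$ of length $T/\sqrt\epsilon$, where $T\ge1$, and use (14):
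$$
\epsilon\lesssim\max_JN+\frac\epsilon T+\frac\epsilon\ell.
$$
If $T$ is a large absolute constant and $\epsilon$ is small, then $\max_JN\gtrsim\epsilon$. This proves (d) and completes the proof of Theorem 1. ∎
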